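# A short proof of deterministic decremental APSP in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuzhoy (STOC 2021) gave a deterministic algorithm for decremental all-pairs shortest paths with stretch $(\log m)^{2^{O(1/\epsilon)}}$ and total update time $m^{1+O(\epsilon)}\log L$. We give a short, self-contained proof of this theorem, including its query times and path reporting. The same proof handles edge insertions and gives constant stretch for constant $\epsilon$. It uses static ball growing, the greedy spanner, and one recursion.

## 1. Introduction

Graphs are undirected and logarithms are binary. The factors $\log L$ and $\log\log L$ are read as at least 1. A data structure has *stretch* $\alpha$ if, given $u$ and $v$, it returns an estimate between $\operatorname{dist}(u,v)$ and $\alpha\operatorname{dist}(u,v)$ and, on request, a $u$–$v$ path no longer than the estimate. As in [Chu21, §10.1], reported paths need not be simple.

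**Theorem 1** ([Chu21, Theorem 1.1]). *Let $G$ be an $m$-edge graph with lengths at least 1, undergoing online edge deletions, and let $L$ be the ratio of its largest to its smallest length. Let $c_0/\log\log m<\epsilon<1$ for a large enough constant $c_0$. There is a deterministic data structure with stretch $(\log m)^{2^{O(1/\epsilon)}}$ and total update time*
$$O\big(m^{1+O(\epsilon)}(\log m)^{O(1/\epsilon^2)}\log L\big).$$
*It answers a distance query in time $O(\log m\log\log L)$ and reports a path $P$ in additional time $O(|E(P)|)$.*

We prove the following stronger statement.

**Theorem 2.** *Let $q$ be an integer with $2\le q\le\frac12\log\log m$. Consider an initially edgeless graph on at most $m$ vertices that undergoes at most $m$ online insertions and deletions of edges with lengths in $[1,L]$. There is a deterministic data structure with stretch $q^{O(2^q)}$, total update time $m^{1+O(1/q)}\log L$, and the query times of Theorem 1.*

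To deduce Theorem 1, discard isolated vertices and scale the smallest length to 1. Apply Theorem 2 with $2m$ in place of $m$ and $q=\lceil1/\epsilon\rceil$, and begin by inserting all edges. The stretch is $2^{2^{O(1/\epsilon)}}$.

### Previous work

Chuzhoy's proof uses dynamic neighborhood covers, Even–Shiloach trees, pseudocuts, the cut-matching game, expander pruning, and several nested recursions. Bernstein, Probst Gutenberg and Saranurak [BGS21] independently obtained a similar result. The following deterministic, fully dynamic structures came later.

- Chuzhoy and Zhang [CZ23] achieve stretch $(\log\log n)^{2^{O(1/\epsilon^3)}}$ with amortized update time $n^{O(\epsilon)}$.
- Kyng, Meierhans and Probst Gutenberg [KMG24] achieve $n^{o(1)}$ stretch and worst-case update time.
- Haeupler, Long and Saranurak [HLS24] have the strongest bounds we know: stretch $2^{\operatorname{poly}(1/\epsilon)}$ and worst-case update time $O(n^\epsilon)$, for polynomially bounded lengths. Their proof develops dynamic length-constrained expanders and takes over 100 pages.
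- Kyng, Meierhans and Zöcklein [KMZ25a] have the simplest approach we know. It avoids expanders, but uses the dynamic vertex sparsifier of [KMG24], built on low-stretch trees, as a black box. It couples this to a spanner through a degree-reduction loop. Its stated stretch is $m^{o(1)}$, which does not give Theorem 1 for constant $\epsilon$.

### What is new

The contribution is the proof. We do not improve on the bounds of [HLS24]. There are two new steps.

1. We replace the dynamic vertex sparsifier by one **static** binary tree of overlapping vertex sets. *Every* cut through this tree, together with local distance tables, approximately preserves distances.
2. We measure spanner congestion on the nodes of this tree. A single operation, replacing a node of the cut by its two children, then handles both graph updates and congestion. The degrees of the spanner need no control.

The other ideas are borrowed. Lemma 3 is the neighborhood cover of [AP90, ABCP98]. The tree is a variant of a clan embedding [FL21], with small depth and with diameters measured in induced subgraphs. The greedy spanner is from [ADD+93], and its use under deletions is from [BSS22]. Certifying it by low-congestion routes found with a distance oracle is from [CKL+24, KMZ25b]. Obtaining that oracle recursively is from [KMZ25a]. All steps are proved below, and no result of these papers is assumed.

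## 2. Set-up

We assume that $m$ exceeds a large absolute constant, since otherwise brute force suffices. Fix
$$g=\lceil m^{1/q^2}\rceil,\qquad k=g^{q+11},\qquad M_j=k\,g^{qj}\quad(0\le j\le q),\qquad p=14q^2 .$$
Then $m\le M_q$ and $3M_q\le g^p=m^{O(1)}$. Constants in $O(\cdot)$ are absolute. We often use
$$(\log m)^{O(1)}\,q^{O(2^q)}\le g. \tag{1}$$
This holds because the logarithm of the left side is $O(\sqrt{\log m}\,\log\log m)$, whereas $\log g\ge\log m/(\log\log m)^2$.

**Ropes.** We store paths as *ropes*. A rope is empty, a single symbol, or a pair of pointers to nonempty ropes. Ropes are never modified. Two ropes can be concatenated in $O(1)$ time, and a rope can be printed in time linear in the length of its string.

**Oracles.** An *oracle of capacity $M$ and stretch $\alpha$* starts with $M$ isolated vertices and accepts up to $M$ edge insertions and deletions. Parallel edges are allowed, and loops are ignored. Each edge comes with a nonnegative integer length and, for each direction, a rope called its *label*.

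A query $(u,v)$ returns an estimate in $[\operatorname{dist}(u,v),\alpha\operatorname{dist}(u,v)]$. If the estimate is finite, the query also returns a rope: the concatenated labels along a $u$–$v$ walk no longer than the estimate. Unless we say otherwise, an edge is labelled by its own name, so printing the rope lists the walk.

The outermost oracle will have lengths at most $m^2$. Each of the $q$ levels of recursion multiplies this bound by $m^{O(1)}$. Thus all lengths are at most $m^{O(q)}$ and occupy $O(q)$ machine words.

## 3. The static tree

In this section $G_0$ has $n\le g^p$ vertices, maximum degree at most 3, and integer lengths in $[0,\Lambda]$, where $1\le\Lambda\le m^{O(q)}$. Write $B(v,r)$ for the closed ball of radius $r$ around $v$ in $G_0$.

**Lemma 3.** *Given $r>0$, in time $g^{O(1)}n$ we can compute vertex sets, called clusters, with distinct centers, such that:*

- *each cluster has a spanning tree in $G_0$ of radius at most $4pr$ around its center;*
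- *each vertex $v$ has a "home" cluster containing $B(v,r)$;*
- *each vertex lies in at most $1+g\ln n$ clusters.*

*Proof.* We work in rounds. A round starts with $G'=G_0$ and with $U$ the set of vertices that have no home. We maintain $B(v,r)\subseteq V(G')$ for all $v\in U$.

While $U\neq\emptyset$, pick $c\in U$ and let $B_s$ be the ball of radius $sr$ around $c$ in $G'$. Run Dijkstra's algorithm from $c$ until finding the least even $s\ge0$ with
$$|B_{s+2}|\le g|B_s|\qquad\text{and}\qquad|U\cap B_{s+2}|\le g|U\cap B_s|.$$
Each failure multiplies $|B_s|\cdot|U\cap B_s|\in[1,n^2]$ by more than $g$, so $s\le4p-2$.

Output $B_{s+1}$ with center $c$ and its shortest-path tree, and make it the home of every vertex of $U\cap B_s$. Remove $B_{s+1}$ from $G'$ and $B_{s+2}$ from $U$. This preserves the invariant. Since $c$ now has a home, it is never a center again.

The search explores $O(g|B_s|)$ vertices and edges, which we charge to the vertices removed from $G'$. The clusters of one round are disjoint. A round gives a home to at least a $1/g$ fraction of the vertices without one, so there are at most $1+g\ln n$ rounds. ∎

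Put $b=8p$ and $\beta=4b^2$. A tree node counts as its own ancestor.

**Lemma 4.** *In time $g^{O(1)}n$ we can build a rooted binary tree whose leaves are copies of vertices of $G_0$, with one copy of each vertex designated its chief. Each node $X$ has a weight $w(X)$, which is $\infty$ or an integer at most $m^{O(1)}\Lambda$. Let $V(X)$ be the set of vertices with a copy below $X$. Then:*

**(a)** *Each vertex has at most $g^2$ copies, and each leaf has at most $g$ ancestors.*

**(b)** *The induced graph $G_0[V(X)]$ has diameter at most $w(X)$. Leaves have weight 0, and no child is heavier than its parent.*

**(c)** *If $X$ is an ancestor of the chief of $u$, and $v\notin V(X)$, then $w(X)\le\beta\operatorname{dist}_{G_0}(u,v)$.*

*Proof.* Let $r_i=b^{i-3}$, and let $I=O(q\log m)$ be least with $r_I\ge2n\Lambda$. The level-0 clusters are the singletons. For $1\le i\le I$, the level-$i$ clusters come from Lemma 3 with $r=r_i$. Thus a level-$i$ cluster has a spanning tree of radius at most $r_{i+1}/2$.

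*Attach* each level-$(i-1)$ cluster $C'$, with center $c$, to the vertex $c$ of the level-$i$ home $C$ of $c$. Since $C'\subseteq B(c,r_i/2)$ and $B(c,r_i)\subseteq C$,
$$B(u,r_i/2)\subseteq C\quad\text{for every }u\in C'. \tag{2}$$

We build a binary tree for each cluster $C$, in order of level. Recursively cut the spanning tree of $C$ at an edge that leaves at most $3/4$ of the vertices on each side. As degrees are at most 3, the edge from a centroid to its largest branch will do. The recursion is a binary tree of depth $O(\log n)$ whose leaves are the vertices of $C$. If $C$ has level $i$, give the internal nodes level $i$ and weight $\lfloor2r_{i+1}\rfloor$. Then, whenever a cluster $C'$ is attached at $c\in C$, replace the leaf $c$ by the binary tree of $C'$. Since $c\in C'\subseteq C$, the root still has vertex set $C$.

Finally, join the trees of the level-$I$ clusters by a balanced binary tree whose internal nodes have weight $\infty$. Leaves have weight 0. The chief of $u$ is the leaf of the level-0 cluster $\{u\}$.

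(a) A vertex has at most $(I+1)(1+g\ln n)$ copies, and the depth is $O(I\log n)$. Apply (1).

(b) For an internal node $X$ of level $i$, the set $V(X)$ consists of a subtree of a cluster's spanning tree and the clusters attached to that subtree. So $G_0[V(X)]$ has diameter at most $r_{i+1}+r_i\le2r_{i+1}$, and this diameter is an integer. The remaining claims are immediate.

(c) Let $\{u\}=C_0,C_1,\dots,C_I$ be the chain of clusters in which each is attached to the next. By (2), $B(u,r_i/2)\subseteq C_i$ for $i\ge1$.

Leaves and level-1 nodes have weight 0. If $X$ has level $i\ge2$, then $V(X)\supseteq C_{i-1}$, so
$$\operatorname{dist}_{G_0}(u,v)>r_{i-1}/2=2r_{i+1}/\beta\ge w(X)/\beta .$$
If $w(X)=\infty$, then $V(X)\supseteq C_I$ contains the whole component of $u$, so $\operatorname{dist}_{G_0}(u,v)=\infty$. ∎

## 4. From a small oracle to a large one

Fix $1\le j\le q$. Suppose we have *small oracles* of capacity $M_{j-1}$ and integer stretch $\alpha\le q^{O(2^q)}$. We build an oracle of capacity $M_j$. Put $h=2p\alpha$. By (1), $h+1\le g$.

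**Bounded degree.** Represent each vertex by a path of zero-length edges with empty labels, initially a single vertex. To insert $uv$, append a fresh vertex to each of the two paths and join the two fresh vertices by the new edge. To delete $uv$, delete only that edge. Distances are unchanged. We may therefore work with a graph $G$ of maximum degree at most 3 that has $n=3M_j$ vertices and receives at most $n$ updates.

**Phases.** Divide the updates into at most $k$ phases of $t=n/k$ updates each. Everything below is rebuilt at the start of each phase. Let $G_0$ be the graph at that moment, and build its tree by Lemma 4.

The plan is to contract $G$ to a cut through this tree, thin out the edges with greedy spanners, and hand the resulting graph $H$ to a small oracle.

### 4.1 The data structure

**Live nodes.** A vertex is *touched* once an incident edge is inserted or deleted in this phase. An internal node $X$ *dies* when a vertex of $V(X)$ is first touched. Leaves never die. Thus $G[V(X)]=G_0[V(X)]$ for every live node $X$.

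**Local tables.** A node is *light* if it has at most $k$ leaves below it. For each light $X$, fix a *representative* in $V(X)$ and compute all distances $d_X(u,v)$ in $G_0[V(X)]$, with ropes for the shortest paths.

Each vertex $u$ keeps a balanced search tree of the triples $(v,d_X(u,v),X)$, in lexicographic order, over all live light $X$ with $u,v\in V(X)$. By Lemma 4(a), $u$ belongs to $V(X)$ for at most $g^3$ nodes. So its table has at most $g^3k$ entries.

**Cells.** We maintain a set of nodes, called *cells*, containing exactly one ancestor of each leaf. Initially the cells are the maximal light nodes. They change only by *splitting*, which replaces a cell by its two children. Each vertex $u$ keeps a pointer to the cell $X_u$ above its chief.

**Links.** A *link* is a triple $(e,x,y)$, where $e$ is a current edge of $G$ and the leaves $x,y$ are copies of its two endpoints. Its *ends* are the cells $X,Y$ above $x,y$. Its *cost* is
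$$w(X)+\ell(e)+w(Y),\quad\text{rounded up to a member of }\{0,1,2,4,8,\dots,\infty\},$$
where $\ell(e)$ is the length of $e$. By (1), there are at most $g$ possible finite costs. A link is

- *idle* if its ends coincide or its cost is infinite;
- *direct* if it is not idle and one of its ends is a leaf;
- *ordinary* otherwise.

Splitting never increases a cost and never makes a link idle. A direct link stays direct.

**The graph $H$.** Its vertices are all nodes that have been cells in this phase. We keep it in a small oracle.

To *publish* a link $(e,x,y)$ with length $\lambda$ is to insert into $H$ an edge of length $\lambda$ between the link's current ends $X,Y$. We do this only with $\lambda$ at least the current cost. The new edge stands for the walk that goes from the representative of $X$ to $e$ by a shortest path in $G_0[V(X)]$, crosses $e$, and continues likewise to the representative of $Y$. Its label is the rope of that walk.

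The edge stays in $H$ until $X$ or $Y$ dies or $e$ is deleted. In particular, **splitting a cell removes nothing from $H$.** A direct link is published, with its cost as length, whenever it is created or gets new ends.

**Spanners.** For each finite cost $\lambda$ we keep a unit-length graph $W_\lambda$ in another small oracle. It is initially edgeless. Its edges are selected ordinary links of cost at most $\lambda$, each joining its current ends. Whenever a link is inserted or reinserted into $W_\lambda$, it is also published with length $\lambda$.

**Routes.** Each ordinary link stores a *route*. This is a walk of at most $h$ edges between its ends that was present in $W_\lambda$ when it was assigned, where $\lambda$ is the link's cost. The *load* of a node is the number of routes assigned in this phase that visit it, including routes since discarded.

### 4.2 The algorithm

**Split$(X)$.**

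1. Replace the cell $X$ by its children. Discard the routes of all links that had $X$ as an end.
2. In every $W_\lambda$, delete the edges at $X$. Reinsert, between their new ends, those that are still ordinary links.

**Repair.** While some ordinary link has no route, let $X,Y$ be its ends and $\lambda$ its cost, and do the following.

1. Query $(X,Y)$ in $W_\lambda$. If the estimate is at most $h$, take the returned walk as the route. Otherwise insert the link into $W_\lambda$ and take this single edge as the route.
2. Split every cell whose load has reached $k$.

**Update of an edge $e$.**

1. Mark its endpoints touched. Split dead cells until none remain.
2. For each node that just died, remove its table entries and its edges in $H$, and discard all routes that visit it.
3. Create or remove the links of $e$, and their edges in $H$. These links are direct, because all copies of both endpoints are now cells.
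4. Run Repair.

We also run Repair at the start of the phase. A newly assigned route visits only cells that are ends of ordinary links. These cells are not leaves, so step 2 of Repair is well defined. A node that has been split receives no further routes, so no load ever exceeds $k$.

**Query$(u,v)$.** Return the smaller of two estimates, with its rope.

- The *local estimate* is the least $d_X(u,v)$ in the table of $u$, or $\infty$ if there is none.
- The *global estimate* is $w(X_u)+\widetilde d_H(X_u,X_v)+w(X_v)$, where $\widetilde d_H$ is the answer of the oracle for $H$. Its rope concatenates the stored path from $u$ to the representative of $X_u$, the rope returned by that oracle, and the stored path from the representative of $X_v$ to $v$.

### 4.3 The small oracles suffice

**Lemma 5.** *A phase assigns at most $6g^5n$ routes. Each of $H$ and the $W_\lambda$ uses at most $M_{j-1}$ vertices and receives at most $M_{j-1}$ updates.*

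*Proof.* The counts below hold for every prefix of the execution, up to and including a hypothetical first operation that exceeds a capacity. So we may assume that the small oracles answer correctly.

*Routes.* At most $3n/2+t\le2n$ edges occur in the phase, so there are at most $2g^4n$ links. Ends only move down the tree, so a link has at most $2g$ different pairs of ends. At most $2g^3t$ nodes die, and each death discards at most $k$ routes. A link needs a route only when it has a new pair of ends or has lost its route to a death. Hence the number of routes is at most
$$2g^4n\cdot2g+2g^3t\cdot k\le6g^5n .$$
In particular, Repair terminates.

*Cells.* A route visits at most $h+1\le g$ nodes. So at most $6g^6n/k=6g^6t$ nodes reach load $k$. By Lemma 4(a), at most $g\cdot g^2n/k=g^3t$ nodes are not light. Every cell other than the root has a parent that is not light, is dead, or has load $k$. Thus the number $Z$ of nodes that are ever cells is $O(g^6t)$. Since $M_{j-1}=g^{11}t/3$, we get $Z\le M_{j-1}\le g^p$.

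*Direct links.* A leaf cell is an end of at most $3g^2$ links of edges of $G_0$. Inserted edges contribute at most $g^4t$ links in total. So only $O(g^8t)$ links are ever direct.

*Spanner edges.* We claim that $W_\lambda$ never has a cycle of at most $2p$ edges, where two parallel edges count as a cycle. Repair inserts an edge only between cells at distance more than $h/\alpha=2p$. A split cannot create a short cycle either: identifying the two children would turn it into a closed walk without repeated edges in the previous graph, and such a walk contains a cycle.

It follows that $W_\lambda$ has at most $(g+1)Z$ edges. Otherwise, repeatedly removing vertices of degree at most $g+1$ would leave a nonempty graph of minimum degree at least $g+2$. From any of its vertices there would be more than $g^p\ge Z$ non-backtracking walks of $p$ edges. By the claim they would have distinct endpoints, which is impossible.

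A link leaves $W_\lambda$ for good only by becoming direct. Hence at most $(g+1)Z+O(g^8t)=O(g^8t)$ links ever belong to $W_\lambda$. Each is inserted at most once per pair of ends, so $W_\lambda$ receives $O(g^9t)$ updates.

*Edges of $H$.* Each comes from an insertion into one of at most $g$ spanners, or from one of the at most $2g$ publications of a direct link. So $H$ receives $O(g^{10}t)$ updates. As $g$ is large, both update counts are below $g^{11}t/3=M_{j-1}$. ∎

### 4.4 Stretch

After an update, all cells are live. Every edge of $H$ joins live nodes and comes from a current edge of $G$. By Lemma 4(b), it stands for a walk in the current graph that is no longer than the edge itself. Hence each finite estimate comes with a walk in $G$ of at most that length. It remains to bound the estimates from above.

**Lemma 6.** *After Repair, the following hold.*

**(i)** *Every link $(e,x,y)$ with ends $X,Y$ satisfies $\operatorname{dist}_H(X,Y)\le2h\,(w(X)+\ell(e)+w(Y))$.*

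**(ii)** *Every path in $G$ from a vertex $z$ to a vertex outside $V(X_z)$ has length at least $w(X_z)/\beta$.*

*Proof.* (i) This is trivial for an idle link, and a direct link has its own edge in $H$. Consider an ordinary link of cost $\lambda$. Its ends, and hence its cost, have not changed since its route was assigned. Each edge of the route was published with length $\lambda$.

These published edges are still in $H$. Indeed, no node of the route has died, and deleting an underlying edge of $G$ would have killed such a node. So $\operatorname{dist}_H(X,Y)\le h\lambda$, and rounding the cost lost at most a factor 2.

(ii) If $X_z$ is a leaf, its weight is 0. Otherwise no vertex of $V(X_z)$ is touched. So the path, up to its first vertex outside $V(X_z)$, lies in $G_0$. Apply Lemma 4(c). ∎

**Lemma 7.** *The new oracle has stretch at most $32p\beta\alpha^2$.*

*Proof.* We may assume that $u$ and $v$ are connected. Let $P$ be a shortest $u$–$v$ path, of length $\delta$. If $P$ lies within $V(X)$ for some cell $X$, then the local estimate is $\delta$, because cells are live and light.

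Otherwise, for every vertex $z$ of $P$, some vertex of $P$ lies outside $V(X_z)$. Lemma 6(ii) gives
$$w(X_z)\le\beta\delta\quad\text{for all }z\in P. \tag{3}$$

Set $z_0=u$. While $z_i\ne v$, let $z_{i+1}$ be the first vertex of $P$ after $z_i$ that lies outside $V(X_{z_i})$, or $v$ if there is none. Let $z_s=v$ be the last vertex chosen.

For $i\le s-2$, Lemma 6(ii) bounds $w(X_{z_i})$ by $\beta$ times the length of $P$ between $z_i$ and $z_{i+1}$. Using (3) for the last two indices,
$$\sum_{i=0}^s w(X_{z_i})\le3\beta\delta .$$

The edge of $P$ entering $z_{i+1}$ starts at a vertex with a copy below $X_{z_i}$. That copy and the chief of $z_{i+1}$ define a link with ends $X_{z_i}$ and $X_{z_{i+1}}$. Summing Lemma 6(i) over these links gives
$$\operatorname{dist}_H(X_u,X_v)\le2h(6\beta\delta+\delta)\le14h\beta\delta .$$
By (3), the global estimate is at most $2\beta\delta+14\alpha h\beta\delta\le16\alpha h\beta\delta=32p\beta\alpha^2\delta$. ∎

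### 4.5 Running time

Let $T_j$ be the total time for initialization and all updates at capacity $M_j$, and let $Q_j$ be the query time.

A query performs one table search, one query in $H$, and $O(1)$ additions, comparisons and concatenations. Therefore
$$Q_j\le Q_{j-1}+O(q\log g). \tag{4}$$

In one phase, the tree takes time $g^{O(1)}n$. The tables take time $g^{O(1)}kn$ by Dijkstra's algorithm, since $\sum_{X\text{ light}}|V(X)|^2\le kg^3n$.

A split scans the leaves below the cell and their links, so each leaf is scanned at most $g$ times. Nodes and links keep lists of the routes, edges and table entries that refer to them, so each removal is charged to the corresponding creation. By Lemma 5, Repair makes at most $6g^5n$ queries and prints at most $h$ symbols for each.

Finally, a phase uses at most $g+1$ small oracles. Summing over the $k$ phases,
$$T_j\le g^{O(1)}k\,(k+Q_{j-1})\,M_j+2gk\,T_{j-1}. \tag{5}$$

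## 5. Proof of Theorem 2

**The recursion.** For capacity $M_0=k$, recompute all shortest paths and their ropes after every update. This gives stretch $\alpha_0=1$, query time $Q_0=O(q)$, and total time $T_0=g^{O(1)}k^3$.

Now apply Section 4 for $j=1,\dots,q$. Since $32p\beta=O(q^6)$, Lemma 7 gives stretch
$$\alpha_j=(32p\beta)^{2^j-1}\le q^{O(2^q)},$$
as Section 4 required. Lengths in $H$ are link costs, so by Lemma 4 the length bound grows by a factor $m^{O(1)}$ per level, as Section 2 required.

By (4), every $Q_j$ is $O(q^2\log g)=O(\log m)$. Divide (5) by $M_j=g^qM_{j-1}$ and use $k=g^{q+11}$:
$$\frac{T_j}{M_j}\le g^{O(1)}k^2+2g^{12}\,\frac{T_{j-1}}{M_{j-1}} .$$
Hence $T_q\le g^{O(q)}M_q=g^{q^2+O(q)}$. By (1), $g^{q^2}\le2^{q^2}m\le gm$, so $T_q=m^{1+O(1/q)}$.

Since $M_q\ge m$, this proves the theorem for integer lengths at most $m^2$, with query time $O(\log m)$.

**Arbitrary lengths.** Let $J=\lceil\log L\rceil$. For $0\le i\le J$, let $G^{(i)}$ consist of the edges of length at most $2^i$, with each length rounded up to a multiple of $2^i/m^2$. In these units the lengths are integers at most $m^2$, so we can keep each $G^{(i)}$ in the oracle just built. The total time is $m^{1+O(1/q)}\log L$.

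Consider a query with $u\ne v$, and let $\delta=\operatorname{dist}(u,v)$. An oracle's estimate is finite exactly when $u$ and $v$ are connected in its graph. So binary search, with $O(\log\log L)$ oracle queries, finds the least $i$ for which they are connected in $G^{(i)}$. If there is none, return $\infty$. Otherwise
$$2^{i-1}\le\delta\le m2^i .$$

Return the answer from $G^{(i')}$, where $i'=\min\{J,\,i+\lceil\log m\rceil\}$. This graph contains a simple shortest $u$–$v$ path. Rounding lengthens that path by at most
$$m\cdot2^{i'}/m^2\le2^{i+1}\le4\delta .$$
The stretch is therefore at most $5\alpha_q=q^{O(2^q)}$. The query takes time $O(\log m\log\log L)$, and printing its rope lists the path $P$ in time $O(|E(P)|)$. This proves Theorem 2, and with it Theorem 1. ∎

## References

- **[ABCP98]** B. Awerbuch, B. Berger, L. Cowen, D. Peleg. Near-linear time construction of sparse neighborhood covers. *SIAM J. Comput.* 28, 1998.
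- **[ADD+93]** I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.* 9, 1993.
- **[AP90]** B. Awerbuch, D. Peleg. Sparse partitions. FOCS 1990.
- **[BGS21]** A. Bernstein, M. Probst Gutenberg, T. Saranurak. Deterministic decremental SSSP and approximate min-cost flow in almost-linear time. FOCS 2021.
- **[BSS22]** S. Bhattacharya, T. Saranurak, P. Sukprasert. Simple dynamic spanners with near-optimal recourse against an adaptive adversary. ESA 2022.
- **[Chu21]** J. Chuzhoy. Decremental all-pairs shortest paths in deterministic near-linear time. STOC 2021. arXiv:2109.05621.
- **[CKL+24]** L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, M. Probst Gutenberg. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, s-t shortest path, and minimum-cost flow. STOC 2024.
- **[CZ23]** J. Chuzhoy, R. Zhang. A new deterministic algorithm for fully dynamic all-pairs shortest paths. STOC 2023. arXiv:2304.09321.
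- **[FL21]** A. Filtser, H. Le. Clan embeddings into trees, and low treewidth graphs. STOC 2021. arXiv:2101.01146.
- **[HLS24]** B. Haeupler, Y. Long, T. Saranurak. Dynamic deterministic constant-approximate distance oracles with $n^\epsilon$ worst-case update time. FOCS 2024. arXiv:2402.18541.
- **[KMG24]** R. Kyng, S. Meierhans, M. Probst Gutenberg. A dynamic shortest paths toolbox: low-congestion vertex sparsifiers and their applications. STOC 2024. arXiv:2311.06402.
- **[KMZ25a]** R. Kyng, S. Meierhans, G. Zöcklein. Bootstrapping dynamic APSP via sparsification. ESA 2025. arXiv:2408.11375.
- **[KMZ25b]** R. Kyng, S. Meierhans, G. Zöcklein. A simple dynamic spanner via APSP. ICALP 2025. arXiv:2408.11368.
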